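# A short proof that Alexander duals of non-pure balls and spheres are contractible or homotopy spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capitelli and Minian proved that the Alexander dual of an $NH$-ball is contractible and that the Alexander dual of an $NH$-sphere is homotopy equivalent to a sphere. We give a short proof of a stronger theorem: it is enough that the link of every face, including the empty face, has the integral homology of a point or of a sphere. The proof is a single induction on the number of vertices. It uses only Alexander duality and textbook homotopy theory.

## 1. Introduction

All complexes are finite, and homology has integer coefficients. A simplicial complex $K$ on a nonempty ground set $V$ is a family of subsets of $V$ closed under taking subsets. Elements of $V$ need not be vertices. The *Alexander dual* of $K$ is
$$K^{*V}=\{\sigma\subseteq V : V\setminus\sigma\notin K\}.$$
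As usual, $\{\emptyset\}$ is the sphere $S^{-1}$. The void complex, which is the dual of the full simplex on $V$, counts as contractible.

Alexander duality determines the homology of $K^{*V}$ but not its homotopy type. For instance, the dual of a contractible complex need not be contractible [SS, §5].

### Previous results

Dong [D] proved that the dual of a simplicial sphere is homotopy equivalent to a sphere. Santos and Sturmfels [SS, Theorem 9] proved that the dual of a simplicial ball is contractible, by an argument they credit to their referee. Both proofs use Mani's theorem that spheres with few vertices are polytopal.

Capitelli and Minian extended these results to $NH$-balls and $NH$-spheres, the non-pure analogues of combinatorial balls and spheres introduced in [CM1]. We recall the definitions in Section 5.

**Theorem 1** (Capitelli–Minian [CM2, Theorems 4.11 and 4.12]). *Let $V$ be any nonempty finite set containing the vertices of $K$.*

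1. *If $K$ is an $NH$-ball, then $K^{*V}$ is contractible.*
2. *If $K$ is an $NH$-sphere of homotopy dimension $k$, then $K^{*V}\simeq S^{|V|-k-3}$.*

To my knowledge, the proof in [CM2] is the only previous one. It reduces to $d$-dimensional complexes with at most $d+4$ vertices and analyses these, with four cases for spheres. It uses the structure theory of $NH$-manifolds, Newman's theorem, and results of Brehm–Kühnel, Klee–Kleinschmidt and Bagchi–Datta on complexes with few vertices. The same paper gives a short proof for pure combinatorial balls and spheres [CM2, Theorem 4.5], which also relies on Newman's theorem.

### What is new

Call a complex $X$ **small** if its total reduced homology $\bigoplus_{i\ge -1}\widetilde H_i(X)$ is $0$ or $\mathbb Z$. Equivalently, $X$ has the homology of a point or of a sphere of some dimension. We write
$$X[W]=\{\sigma\in X:\sigma\subseteq W\},\qquad \operatorname{lk}(\sigma,X)=\{\tau:\tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in X\}$$
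for induced subcomplexes and links.

**Theorem 2.** *If every induced subcomplex of $X$, including $X$ itself, is small, then $X$ is contractible or homotopy equivalent to a sphere.*

**Theorem 3.** *Let $K$ be a complex on $V$ such that $\operatorname{lk}(\sigma,K)$ is small for every $\sigma\in K$, including $\sigma=\emptyset$. If $K$ is acyclic, then $K^{*V}$ is contractible. If $K$ has the homology of $S^k$, then $K^{*V}\simeq S^{|V|-k-3}$.*

Theorem 3 is the Alexander dual of Theorem 2, and $NH$-balls and $NH$-spheres satisfy its hypothesis directly from their definition. The resulting proof of Theorem 1 treats balls, spheres and all ground sets together. It uses no theorem of PL topology, no result on complexes with few vertices, and nothing from [CM1, CM2] except the definitions.

Splitting a complex into the deletion and the star of a vertex is a standard device. It is applied to Alexander duals in [CM2], and it underlies the *grapes* of Marietti and Testa [MT], whose duals are studied in [M]. Hereditary point-or-sphere conditions appear in Kim's theorem on ternary graphs [K] and in the *spherical complexes* of Faridi and Holleben [FH].

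Grapes and spherical complexes impose conditions on both the deletion and the link. The observation here is that no condition on the link is needed. By induction the deletion has cyclic fundamental group, and homology detects every quotient of a cyclic group.

## 2. Standard facts

We use the following four facts. In the first three, spaces are nonempty finite CW complexes, $CA$ is the cone on $A$, and $\Sigma A$ is the unreduced suspension.

**(F1)** *A simply connected small complex is contractible or homotopy equivalent to a sphere.* This follows from the theorems of Hurewicz and Whitehead [H, Theorem 4.32 and Corollary 4.33].

**(F2)** *If $A$ is a connected subcomplex of a connected complex $Y$, then $\pi_1(Y)\to\pi_1(Y\cup CA)$ is onto. In particular, $\Sigma A$ is simply connected.* This follows from van Kampen's theorem [H, Theorem 1.20].

**(F3)** *If the inclusion of a subcomplex $A$ in $Y$ is null-homotopic, then $Y/A\simeq Y\cup CA\simeq Y\vee\Sigma A$* [H, Examples 0.13 and 0.14].

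**(F4)** (Alexander duality [BT, Theorem 1.1].) *For a complex $L$ on a nonempty ground set $W$,*
$$\widetilde H_i(L^{*W})\cong\widetilde H^{|W|-i-3}(L).$$
By universal coefficients, $L^{*W}$ is therefore acyclic if $L$ is acyclic, and it has the homology of $S^{|W|-k-3}$ if $L$ has the homology of $S^k$.

## 3. Proof of Theorem 2

We use induction on the number of vertices, noting that the hypothesis passes to induced subcomplexes. A complex with at most one vertex is void, $S^{-1}$ or a point, so assume that $X$ has at least two vertices.

If $X$ is disconnected then, being small, it has exactly two components, both acyclic. They are induced subcomplexes, so they are contractible by induction. Hence $X\simeq S^0$.

Now let $X$ be connected, and let $v$ be a leaf of a spanning tree of its $1$-skeleton. Let $Y$ be the subcomplex induced on the other vertices, and let $A=\operatorname{lk}(v,X)\subseteq Y$. Then $Y$ is connected, $A$ has at least one vertex, and
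$$X=Y\cup CA.$$
By induction, $Y$ is contractible or homotopy equivalent to a sphere. In particular, $\pi_1(Y)$ is cyclic.

**Case 1: $A$ is connected.** By (F2), the map $\pi_1(Y)\to\pi_1(X)$ is onto. Thus $\pi_1(X)$ is cyclic, so it is isomorphic to $H_1(X)$, which is $0$ or $\mathbb Z$. If it is $0$, we are done by (F1).

If it is $\mathbb Z$, then $Y\simeq S^1$, and $\pi_1(Y)\to\pi_1(X)$ is a surjection $\mathbb Z\to\mathbb Z$, hence injective. Every loop in $A$ is null-homotopic in $CA\subseteq X$, and therefore also in $Y$. So the inclusion $A\hookrightarrow Y$ lifts to the universal cover of $Y$. That cover is contractible, so the inclusion is null-homotopic, and (F3) gives
$$X\simeq S^1\vee\Sigma A.$$
Since $X$ is small, $\Sigma A$ is acyclic. It is simply connected by (F2), hence contractible by (F1). Thus $X\simeq S^1$.

**Case 2: $A$ has $c\ge2$ components.** Form $Z$ by attaching to $Y$ a separate cone over each component of $A$. Then $Z$ is connected, and $\pi_1(Z)$ is cyclic by $c$ applications of (F2). The space $X$ is obtained from $Z$ by identifying the $c$ apexes. Applying (F3) to this finite subset of $Z$ gives
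$$X\simeq Z\vee\bigvee_{c-1}S^1.$$
Since $X$ is small, $c=2$ and $Z$ is acyclic. Then $\pi_1(Z)\cong H_1(Z)=0$, so $Z$ is contractible by (F1). Thus $X\simeq S^1$. ∎

## 4. Proof of Theorem 3

We check that every induced subcomplex $K^{*V}[W]$ is small. If $W=\emptyset$, it is void or $S^{-1}$. Otherwise put
$$L=\{\tau\subseteq W:\tau\cup(V\setminus W)\in K\}.$$
This is the link of $V\setminus W$ if that set is a face of $K$, and it is void if not. In both cases $L$ is small. For $\sigma\subseteq W$,
$$\sigma\in K^{*V}\iff (W\setminus\sigma)\cup(V\setminus W)\notin K\iff W\setminus\sigma\notin L.$$
Hence $K^{*V}[W]=L^{*W}$, which is small by (F4).

By Theorem 2, $K^{*V}$ is contractible or homotopy equivalent to a sphere. Applying (F4) to $K$ determines which alternative holds and gives the dimension of the sphere. ∎

## 5. Proof of Theorem 1

We recall the definitions from [CM2, Definition 2.1]. The $NH$-sphere of dimension $-1$ is $\{\emptyset\}$. In dimension $0$, an $NH$-ball is one point and an $NH$-sphere is two points. These two spheres have homotopy dimensions $-1$ and $0$. For $d\ge1$ the definitions are inductive.

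- An *$NH$-manifold* of dimension $d$ is a $d$-dimensional complex in which every vertex link is an $NH$-ball or an $NH$-sphere, of any dimension less than $d$.
- An *$NH$-ball* is an $NH$-manifold that has a subdivision which collapses to a point.
- An *$NH$-sphere* of dimension $d$ and *homotopy dimension* $k$ is a $d$-dimensional $NH$-manifold $S=B\cup D$, where $B$ is an $NH$-ball of dimension $d$, $D$ is a combinatorial $k$-ball, both are generated by maximal faces of $S$, and $B\cap D=\partial D$.

An $NH$-ball is contractible, since collapses preserve homotopy type. An $NH$-sphere $S$ of homotopy dimension $k$ is homotopy equivalent to $S^k$. This is clear if $\dim S\le0$. Otherwise write $S=B\cup D$ as above. For $k=0$, this is the disjoint union of $B$ and a point. For $k\ge1$, contractibility of $B$ gives
$$S\simeq S/B\cong D/\partial D\cong S^k.$$
In particular, all $NH$-balls and $NH$-spheres are small.

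By definition, a vertex link in an $NH$-ball or $NH$-sphere is again an $NH$-ball or $NH$-sphere. The link of any face is an iterated vertex link, because
$$\operatorname{lk}(\sigma\cup\{v\},K)=\operatorname{lk}\bigl(v,\operatorname{lk}(\sigma,K)\bigr)$$
for each vertex $v$ of $\operatorname{lk}(\sigma,K)$. So every link of $K$ is an $NH$-ball or $NH$-sphere, and hence is small. Theorem 3 now gives both assertions. ∎

## 6. A further consequence and remarks

Theorem 3 also gives the theorems of Dong and Santos–Sturmfels for arbitrary triangulations, PL or not, without Mani's theorem.

**Corollary 4.** *Let $K$ be a complex on $V$ that triangulates a compact topological manifold, possibly with boundary. If $K$ is acyclic, then $K^{*V}$ is contractible. If $K$ has the homology of $S^k$, then $K^{*V}\simeq S^{|V|-k-3}$.*

*Proof.* Let $x$ be the barycentre of a nonempty face $\sigma$ with $s$ vertices. The closed star of $\sigma$ is a cone with apex $x$ over $\partial\sigma*\operatorname{lk}(\sigma,K)$. Excision and the suspension isomorphism give
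$$\widetilde H_{i-s}(\operatorname{lk}(\sigma,K))\cong H_i(|K|,|K|\setminus\{x\}).$$
The total local homology of a manifold is $\mathbb Z$ at interior points and $0$ at boundary points. So all links of nonempty faces are small. Since $K$ itself is small, Theorem 3 applies. ∎

**Integer coefficients cannot be replaced by rational ones.** The six-vertex triangulation of $\mathbb{RP}^2$ is rationally acyclic, and the links of its nonempty faces are spheres. It is its own Alexander dual, and it is neither contractible nor homotopy equivalent to a sphere.

**The hypothesis of Theorem 2 does not pass to links.** Let $X$ be the dual of the hexagon with vertices $1,\dots,6$ in cyclic order. All induced subcomplexes of $X$ are small by Section 4, but $\operatorname{lk}(\{2,4,6\},X)$ consists of three isolated points. Thus even the duals of polygons need not be spherical in the sense of [FH]. This is why the induction in Section 3 uses only induced subcomplexes.
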